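\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\SL{\operatorname{SL}}
\def\Tr{\operatorname{Tr}}
\def\ind{\operatorname{ind}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\eps{\varepsilon}
\def\sharpP{\#\mathrm{P}}
\def\parityP{{\oplus}\mathrm{P}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The complexity of evaluating modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Hecke eigenvalues of a newform $f$ of level $N$ are known.
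The available methods for computing $f(z)$ take time a power of $N$.
We show that one should not expect time polynomial in $\log N$:
the problem is $\sharpP$-hard under randomized reductions.
This is so already for the Dirichlet twists of $\eta(3z)^8$, whose Hecke
eigenvalues can be computed in polynomial time.
We prove the same for newforms of weight two and their modular
parametrizations, and for incomplete sums of primitive Dirichlet characters.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Computing values of newforms}
Let
\[
f(z)=\sum_{j\geq 1}a_f(j)e(jz),\qquad e(z):=e^{2\pi i z},
\]
be a newform of weight $k$ and level $N$ on the upper half-plane $\HH$.
We consider the problem of passing from the Hecke eigenvalues of $f$ to its
values. When $k=2$, the integral $\int_z^{i\infty}f(w)\,dw$ is a coordinate
of the modular parametrization of the abelian variety attached to $f$. The
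problem therefore underlies the analytic computation of Heegner points and
modular symbols.

On a modular curve one can sum the Fourier series. Nelson \cite{Nelson} found a
rapidly convergent substitute for that series on compact Shimura curves, and
Voight and Willis \cite{VW} gave a method based on power series. The cost of
each of these methods grows like a power of $N$.

\subsection{The role of the level}
A newform can often be described in a number of bits polynomial in $\log N$,
and its Hecke eigenvalues can often be computed in polynomial time. For a fixed
newform, $f(z)$ can be computed in polynomial time as well, by moving $z$ to a
fundamental domain. It is natural to ask whether a better formula would give
$f(z)$ in time polynomial in $\log N$. We show that such a formula would solve
every counting problem in the class $\sharpP$, and in particular every problem
in $\mathrm{NP}$.

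\subsection{Summary of results}
Our examples are twists by \emph{admissible} Dirichlet characters. These are
the primitive characters of odd prime order $\ell$ and squarefree conductor
$P$, presented with $\ell$ in unary and the prime factors of $P$ in binary
(Definition \ref{defn:admissible}). Hardness always refers to randomized Turing
reductions that never err (\S\ref{sec:complexity}). Points $z\in\HH$ have
rational coordinates, and the number $B$ of requested bits is written in unary.

Let $g(z):=\eta(3z)^8$, the newform of weight $4$ and level $9$. Its twist
$g\otimes\chi$ is a newform of level $9P^2$ with complex multiplication. The
Hecke eigenvalue of this twist at any given prime can be computed in polynomial
time.

\begin{theorem}\label{thm:main}
Given an admissible character $\chi$, a point $z\in\HH$ and an integer $B$, it
is $\sharpP$-hard to compute $(g\otimes\chi)(z)$ to within $2^{-B}$.
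Conversely, this can be done in polynomial time with an oracle for $\sharpP$.
\end{theorem}

In weight two we allow the form being twisted to vary, but keep its level
small. Such a form $h$ is presented by its level $M$, in unary, and its first
$M^2$ coefficients, as algebraic numbers.

\begin{theorem}\label{thm:weight-two}
Suppose given a newform $h$ of weight $2$ and level $M$, a trivial or
admissible character $\chi$ of conductor prime to $M$, a point $z\in\HH$ and an
integer $B$. Put $f=h\otimes\chi$. It is $\sharpP$-hard to compute $f(z)$ to
within $2^{-B}$. The same holds for $\int_z^{i\infty}f(w)\,dw$.
\end{theorem}

The method also applies to a more elementary problem.

\begin{theorem}\label{thm:characters}
\leavevmode
\begin{enumerate}
\item Given an admissible character $\chi$ of order $\ell$ and an integer $X$
in binary, it is $\sharpP$-hard to compute $\sum_{1\leq b\leq X}\chi(b)$ to
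within $1/(4\ell)$.
\item Given an odd squarefree integer $P$, its factorization, and an integer
$X$, all in binary, it is $\parityP$-hard to compute the sum of Jacobi symbols
$\sum_{1\leq b\leq X}\left(\frac bP\right)$.
\end{enumerate}
\end{theorem}

These theorems are unconditional. By Toda's theorem \cite{Toda}, a randomized
(resp.\ quantum) polynomial-time algorithm for any of these problems would
place the polynomial hierarchy in $\mathrm{BPP}$ (resp.\ $\mathrm{BQP}$).

\subsubsection*{Explicit formula}
The proofs rest on a formula, stated in \S\ref{sec:formula}, for the number of
independent sets of a graph in terms of periods of twists of $g$. We deduce the
theorems from it in \S\ref{sec:applications} and prove it in
\S\ref{sec:method}.

\subsubsection*{General method}
The obstacle is that a newform is rigid. We cannot prescribe its coefficients,
so there is no visible place to insert a combinatorial problem. We get around
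this in three steps.
\begin{enumerate}
\item[(A)] The Eichler integral of $g$ is a H\"older continuous function on
$\R/\Z$. For suitable primes $p_1,\dots,p_n$ and a suitable $x$, its sum over
the $2^n$ points $d^2x$ with $d\mid p_1\cdots p_n$ encodes a given graph.
\item[(B)] Modulo a prime above $\ell$, twisting by a character of order $\ell$
only removes the Euler factors at the $p_i$. Removing these factors produces
the sum in (A).
\item[(C)] Values of a newform cannot be reduced modulo a prime, but ratios of
its periods can. We obtain the periods from the values by numerical
integration, and combine the results for many small primes $\ell$.
\end{enumerate}
In weight two the Eichler integral is not continuous. We treat that case using
a congruence between modular symbols of weights four and two
(Appendix \ref{sec:weight-two}).

\subsubsection*{Limitations}
Our newforms live on the modular curves $X_1(N)$, have nontrivial nebentypus,
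and have coefficient fields of unbounded degree. We do not prove hardness for
elliptic curves, for compact Shimura curves, or for values of $L$-functions.

\subsection{Other work}
Goldfeld \cite{Goldfeld} and Wuthrich \cite{Wuthrich} bound the cost of
computing modular symbols of elliptic curves by powers of the conductor. Hiary
\cite{Hiary} computes character sums to suitable power-full moduli $q$ in time
$q^{1/3+o(1)}$. Edixhoven, Couveignes and their collaborators \cite{EC} compute
the coefficients at primes of a fixed form of level one in polynomial time.

The closest earlier hardness result known to us is that of Bach and Charles
\cite{BC}. They relate the computation of coefficients of a fixed eigenform at
composite indices to factoring. Here all factorizations are given.
$\sharpP$-hardness is known for counting points on plane curves with sparse
equations \cite{GKS} and for complete exponential sums in many variables
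\cite{CCLL}.

Several of our ingredients are classical. The congruence in (B) is familiar
from the theory of $p$-adic $L$-functions \cite{MTT}. The passage to weight two
follows an idea of Ash and Stevens \cite{AS}. The exponents used in (A) form a
variant of the Sidon set of Erd\H{o}s and Tur\'an \cite{ET}.

\section{Background and notation}

\subsection{Complexity}\label{sec:complexity}
Let $\ind(G)$ denote the number of independent sets of a finite simple graph
$G$. Computing $\ind(G)$ is $\sharpP$-complete \cite{Valiant79,PB}, and
computing its parity is $\parityP$-complete \cite{Valiant06,Faben}. We call a
problem \emph{$\sharpP$-hard} (resp.\ \emph{$\parityP$-hard}) if a randomized
algorithm with an oracle for it computes $\ind(G)$ (resp.\ its parity) without
error in expected polynomial time. The oracle may return any approximation of
the requested accuracy. Implied constants are absolute.

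\subsection{Newforms and twists}
By a newform we mean a newform in $S_k(\Gamma_1(N))$ with $a_f(1)=1$, where
$k\in\{2,4\}$. Deligne's bound reads
\begin{equation}\label{eq:deligne}
|a_f(j)|\leq\sigma_0(j)j^{(k-1)/2},
\end{equation}
where $\sigma_0(j)$ is the number of divisors of $j$. For $x\in\Q$, set
\[
\Phi_f(x):=\int_0^\infty f(x+iy)y^{k-2}\,dy .
\]
When $k=4$, the bound \eqref{eq:deligne} justifies termwise integration, so
\begin{equation}\label{eq:eichler}
\Phi_f(x)=\frac{2}{(2\pi)^3}\sum_{j\geq1}\frac{a_f(j)}{j^3}e(jx).
\end{equation}
The absolutely convergent Euler product then gives $|\Phi_f(0)|\gg1$.

\begin{definition}\label{defn:admissible}
An \emph{admissible character} is specified by an odd prime $\ell$, written in
unary, distinct primes $p_1,\dots,p_n\equiv1\pmod\ell$ with $n\geq1$, and
elements $u_i\in(\Z/p_i)^\times$ of order $\ell$. It is the product
$\chi=\chi_1\cdots\chi_n$, where $\chi_i$ is the character modulo $p_i$ with
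$\chi_i(b)=e(j/\ell)$ when $b^{(p_i-1)/\ell}\equiv u_i^j\pmod{p_i}$.
\end{definition}

Such a character is even, has order $\ell$, and is primitive of conductor
$P=p_1\cdots p_n$. Its values can be computed in polynomial time, as can
specifications of its conjugates $\chi^j$ ($0<j<\ell$).

If $h$ is a newform of level $M$ prime to $P$, then
$h\otimes\chi:=\sum\chi(j)a_h(j)e(jz)$ is a newform of level $MP^2$
\cite{AL}. Let $\tau$ denote the Gauss sum. For each positive integer $t$,
comparing Fourier coefficients gives
\begin{equation}\label{eq:twist}
\sum_{b\bmod P}\bar\chi(b)\,h\bigl(t(z+b/P)\bigr)
=\tau(\bar\chi)\chi(t)\,(h\otimes\chi)(tz).
\end{equation}
We write $\zeta:=e(1/\ell)$ and $\lambda:=1-\zeta$, so that
$\Z[\zeta]/\lambda=\mathbb{F}_\ell$. We write $\Z_{(\ell)}$ for the ring of
rationals with denominator prime to $\ell$.

\subsection{The form $g$ and its periods}\label{sec:periods}
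The form $g=\sum a(j)e(jz)$ spans $S_4(\Gamma_0(9))$. It is the theta series
\begin{equation}\label{eq:theta}
g(z)=\sum_{\substack{\alpha\in\Z[e(1/3)]\\ \alpha\equiv1\bmod 3}}
\alpha^3e(|\alpha|^2z).
\end{equation}
In particular, $a(p)=0$ for primes $p\equiv2\pmod3$. Put
\[
L:=\sum_{j\geq1}\frac{a(j)}{j^3}\neq0,\qquad
\phi(x):=\frac1L\sum_{j\geq1}\frac{a(j)}{j^3}\cos(2\pi jx)\qquad(x\in\R/\Z).
\]
Thus $\phi(0)=1$. Since $|\cos u-\cos v|\leq2|u-v|^{1/4}$ and
$\sum\sigma_0(j)j^{-5/4}<\infty$, we have
\begin{equation}\label{eq:holder}
\phi(x)\ll1,\qquad \phi(x)-\phi(x')\ll|x-x'|^{1/4}.
\end{equation}

For $r\in\mathbb{P}^1(\Q)$ and $Q\in\Z[z]$ of degree at most $2$, set
\[
\Lambda(r,Q):=\int_r^{i\infty}g(z)Q(z)\,dz+\int_{-r}^{i\infty}g(z)Q(-z)\,dz .
\]
Since $g$ has rational coefficients, the period theorem of Manin and Shimura
says that all these numbers lie in $\Omega\Z$ for a single
$\Omega\in\mathbb{C}^\times$ (see \cite{Shimura} and \cite[Ch.~I]{MTT}). For
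integers $u,v$ with $v\neq0$, equation \eqref{eq:eichler} gives
$\Lambda(u/v,(vz-u)^2)=-4i(2\pi)^{-3}Lv^2\phi(u/v)$. Define
$[r,Q]:=\Lambda(r,Q)/\Lambda(0,z^2)$. There is then a positive integer $C$,
fixed from now on, such that
\begin{equation}\label{eq:rational}
[r,Q]\in C^{-1}\Z,\qquad [u/v,(vz-u)^2]=v^2\phi(u/v).
\end{equation}
In particular, $\phi$ maps $\Z_{(\ell)}$ to $\Z_{(\ell)}$ when $\ell\nmid C$.

For $\gamma\in\Gamma_0(9)$ with bottom row $(u,v)$, put
$(Q|\gamma)(z):=(uz+v)^2Q(\gamma z)$. A change of variables gives
\begin{equation}\label{eq:equivariance}
[\gamma r,Q]-[\gamma s,Q]=[r,Q|\gamma]-[s,Q|\gamma].
\end{equation}
By Manin's continued fraction method \cite{Manin}, it follows that $[r,Q]$ can
be computed in polynomial time from a fixed finite table.

\section{Explicit formula}\label{sec:formula}

\subsection{Quadratic phases}
Let $n\geq2$, and let $m$ be the least power of two exceeding $n^2$. Set
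\[
R:=2^{20n},\qquad c:=mR^{18n^3},\qquad
w_i:=6n^3+2ni^2+i,\qquad r_i:=1+R^{w_i}\quad(1\leq i\leq n).
\]
For $I\subseteq\{1,\dots,n\}$, write $w_I:=\sum_{i\in I}w_i$ and
$r_I:=\prod_{i\in I}r_i$. Note that $c$ is a power of two with
$\log c\ll n^4$, that $m\mid R$, and that $n^4/R<1/m$. The $r_i$ are distinct
modulo $c$.

The following lemma says that multiplication by $r_I$ can imitate any quadratic
function of $I$ modulo $m$.

\begin{lemma}\label{lem:phases}
Let $0\leq b_K<m$ be integers indexed by the subsets
$K\subseteq\{1,\dots,n\}$ with $|K|\leq2$. Put
$x:=m^{-1}\sum_Kb_KR^{-w_K}$. Then $x\in c^{-1}\Z$, and for every $I$,
\[
r_Ix\equiv\frac1m\sum_{K\subseteq I}b_K+\eps_I\pmod1,
\qquad 0\leq\eps_I\leq n^4/R .
\]
\end{lemma}
\begin{proof} See \S\ref{sec:proof-phases}. \end{proof}

\subsection{Main formula}
Let $G$ be a graph on $\{1,\dots,n\}$ with edge set $\mathcal{E}$. Let $\nu(I)$
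be the number of edges contained in $I$. Then $0\leq\nu(I)<m$, and
\begin{equation}\label{eq:orthogonality}
\ind(G)=\frac1m\sum_{s=0}^{m-1}\sum_Ie\bigl(s\nu(I)/m\bigr).
\end{equation}
For integers $0\leq s,t<m$, define
\[
x_{s,t}:=\frac1m\Bigl(t+s\sum_{K\in\mathcal{E}}R^{-w_K}\Bigr),\qquad
Z(x):=\sum_I\phi(r_Ix),
\]
\[
T_s:=\frac1m\sum_{t=0}^{m-1}e(-t/m)Z(x_{s,t}).
\]

\begin{theorem}\label{thm:count}
For all sufficiently large $n$, we have $|T_0|\gg2^n$ and
\[
\ind(G)=\frac{2^n}{m}\sum_{s=0}^{m-1}\frac{T_s}{T_0}+O(n2^{-4n}).
\]
\end{theorem}
\begin{proof} See \S\ref{sec:proof-phases}. \end{proof}

The sum $Z(x)$ has $2^n$ terms. The second half of our formula expresses it,
modulo $\ell$, through $O(\ell)$ periods of newforms. Let $\ell\nmid6C$ be
prime. Call an admissible character of order $\ell$ \emph{adapted} if its
conductor is $P=p_1\cdots p_n$, where
\begin{equation}\label{eq:adapted}
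p_i\equiv1\pmod\ell,\qquad p_i\equiv2\pmod3,\qquad p_i^2\equiv r_i\pmod c .
\end{equation}

\begin{theorem}\label{thm:congruence}
Let $\chi$ be adapted, let $f_j:=g\otimes\chi^j$, and let $x\in c^{-1}\Z$. Then
\[
\rho_\chi(x):=\sum_{j=1}^{\ell-1}
\frac{\Phi_{f_j}(x)+\Phi_{f_j}(-x)}{2\Phi_{f_j}(0)}
\]
lies in $\Z_{(\ell)}$, has denominator at most $(cP)^{O(\ell)}$, and satisfies
\[
Z(x)\equiv-2^n\rho_\chi(x)\pmod\ell .
\]
\end{theorem}
\begin{proof} See \S\ref{sec:proof-congruence}. \end{proof}

\subsection{Complements}
To apply these formulas, we need to compute periods from values and to find
primes satisfying \eqref{eq:adapted}.

\begin{lemma}\label{lem:integrate}
Let $f$ be a newform of level $N$, and let $x\in\Q/\Z$ have denominator $v$.
Then $\Phi_f(x)\ll(vN)^{10}$. Given $N$, $k$ and an oracle for the values of
$f$, one can compute $\Phi_f(x)$ to within $2^{-B}$ in time polynomial in $B$
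and $\log(vN)$.
\end{lemma}

\begin{lemma}\label{lem:primes}
Let $\ell\geq5$ be prime. One can find a prime in any given reduced residue
class modulo $3\ell c$ in expected time polynomial in $\ell$ and $n$. Its bit
length is bounded by a polynomial in $\ell$ and $n$.
\end{lemma}
\begin{proof}[Proofs] See Appendix \ref{sec:auxiliary}. \end{proof}

The following replaces Theorem \ref{thm:congruence} in weight two.

\begin{proposition}\label{prop:weight-two}
Let $\chi$ be adapted, and let $x\in c^{-1}\Z/\Z$. Given an oracle for the
values of the newforms in Theorem \ref{thm:weight-two}, one can compute
$Z(x)\bmod\ell$ in time polynomial in $\ell$ and $\log(cP)$.
\end{proposition}
\begin{proof} See Appendix \ref{sec:weight-two}. \end{proof}

\section{Applications}\label{sec:applications}
Throughout this section, $G$ is a graph on $\{1,\dots,n\}$. Graphs of bounded
size can be treated by enumeration, so we assume that $n$ is large.

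\subsection{Weight four}\label{sec:proof-main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:holder} and \eqref{eq:rational}, each $Cc^2Z(x_{s,t})$ is an
integer of size $O(2^nc^2)$. By Chebyshev's estimate and the Chinese remainder
theorem, it can be recovered from its residues modulo the primes $\ell\nmid6C$
up to a bound of size $O(n^4)$. For each such $\ell$ we proceed as follows.
\begin{enumerate}
\item Since $r_i\equiv1\pmod8$, Hensel lifting gives a square root of $r_i$
modulo $c$. Using Lemma \ref{lem:primes}, we find primes $p_1,\dots,p_n$
satisfying \eqref{eq:adapted}. They are distinct because the $r_i$ are distinct
modulo $c$.
\item We raise random units modulo $p_i$ to the power $(p_i-1)/\ell$ until we
obtain some $u_i\neq1$. This specifies an adapted character $\chi$.
\item Using the oracle and Lemma \ref{lem:integrate}, we approximate each
$\rho_\chi(x_{s,t})$ to polynomially many bits. The divisions are harmless,
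because $|\Phi_{f_j}(0)|\gg1$.
\item Theorem \ref{thm:congruence} bounds the denominator of
$\rho_\chi(x_{s,t})$, so continued fractions recover this number exactly. The
same theorem then gives $Z(x_{s,t})\bmod\ell$.
\end{enumerate}
The primes $p_i$ depend on $\ell$, but the numbers $Z(x_{s,t})$ do not. We thus
obtain all $m^2\leq4n^4$ of them exactly, in expected time polynomial in $n$.
Theorem \ref{thm:count} now gives $\ind(G)$ by rounding.

For the converse, \eqref{eq:theta} gives
\[
(g\otimes\chi)(z)=\sum_{\alpha\equiv1\bmod3}
\alpha^3\chi(|\alpha|^2)e(|\alpha|^2z).
\]
Up to an error $2^{-B-1}$, we may restrict the sum to $\alpha$ of polynomial
bit length. Choose $B'$, of polynomial size, so that there are at most
$2^{B'-B-2}$ terms. Each term can be approximated in polynomial time, to within
$2^{1-B'}$, by an element of $2^{-B'}\Z[i]$. Separate the positive and negative
real and imaginary parts. This expresses the sum of the approximations through
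four functions in $\sharpP$.
\end{proof}

\begin{remark}
It is already hard to compute the value to within $1$. Indeed, a newform $f$ of
level $N$ satisfies $f(z)=(Ntz+1)^{-k}f(z/(Ntz+1))$ for every integer $t$, and
we may take $t\geq2^B/\Im z$.
\end{remark}

\subsection{Weight two}
\begin{proof}[Proof of Theorem \ref{thm:weight-two}]
For the first assertion, we argue as in \S\ref{sec:proof-main}, replacing steps
(3) and (4) by Proposition \ref{prop:weight-two}. For the second, the bound
\eqref{eq:deligne} gives $f'(z)\ll(\Im z)^{-3}$. A difference quotient therefore
recovers $f(z)$ in polynomial time from two values of the integral.
\end{proof}

\subsection{Character sums}
\begin{proof}[Proof of Theorem \ref{thm:characters}]
For a prime $\ell\geq5$, use Lemma \ref{lem:primes} to find primes $p_i$ with
$p_i\equiv1\pmod\ell$ and $p_i\equiv r_i\pmod c$. Let $P$ be their product. For
$x\geq0$, inclusion--exclusion gives
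\begin{equation}\label{eq:sieve}
A(x):=\#\{1\leq b\leq Px:(b,P)=1\}=\sum_{d\mid P}\mu(P/d)\lfloor dx\rfloor .
\end{equation}

(1) Choose an admissible character $\chi$ of order $\ell$ and conductor $P$, as
in step (2) above. The sum $\sum_{j=1}^{\ell-1}\sum_{1\leq b\leq Px}\chi^j(b)$
is a rational integer congruent to $-A(x)$ modulo $\ell$. The oracle determines
it exactly. For $x\in c^{-1}\Z$, equation \eqref{eq:sieve} reads
\[
A(x)=x\prod_i(p_i-1)-(-1)^nY(x),\qquad Y(x):=\sum_I(-1)^{|I|}\{r_Ix\},
\]
where $\{\cdot\}$ is the fractional part. The integer $cY(x)$ is independent of
$\ell$ and has absolute value at most $2^nc$. By varying $\ell\ll n^4$, we
compute it exactly.

Let $x'_{s,t}$ be the number $x$ of Lemma \ref{lem:phases} with
$b_\emptyset=t$, with $b_{\{i\}}=m/2$ for all $i$, with $b_K=s$ for
$K\in\mathcal{E}$, and with the remaining $b_K$ equal to zero. Since
$0\leq\eps_I<1/m$,
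\[
\{r_Ix'_{s,t}\}=\Bigl\{\frac{t+s\nu(I)+m|I|/2}{m}\Bigr\}+\eps_I .
\]
For each integer $u$, we have
\[
\frac1m\sum_{t=0}^{m-1}e(-t/m)\Bigl\{\frac{t+u}m\Bigr\}=\kappa'e(u/m),
\qquad\kappa':=\frac1{m(e(-1/m)-1)},
\]
and $|\kappa'|\geq1/(2\pi)$. The factor $e(|I|/2)$ cancels the sign in $Y$, so
\eqref{eq:orthogonality} yields
\[
\frac1{m^2}\sum_{s,t}e(-t/m)Y(x'_{s,t})=\kappa'\ind(G)+O(2^nn^4/R).
\]
This determines $\ind(G)$.

(2) Take $\ell=5$ in the choice of $P$. By \eqref{eq:sieve}, we have
$\sum_{1\leq b\leq Px}\left(\frac bP\right)\equiv\sum_{d\mid P}\lfloor
dx\rfloor\pmod2$. We use this for $x:=x_{1,0}$ and for $x':=x+(m-1)/m$.

Let $d=\prod_{i\in I}p_i$. Lemma \ref{lem:phases} gives
$\{dx\}=\nu(I)/m+\eps_I$. Since $d\equiv1\pmod m$, it follows that
$\{dx'\}=\{dx\}-1/m+1_{\nu(I)=0}$. Summing over $I$, we obtain
\[
\sum_{d\mid P}\bigl(\lfloor dx'\rfloor-\lfloor dx\rfloor\bigr)
=\frac{(m-1)\prod_i(1+p_i)+2^n}{m}-\ind(G).
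\]
Two calls to the oracle therefore give the parity of $\ind(G)$.
\end{proof}

\section{General method}\label{sec:method}

\subsection{Encoding a graph}\label{sec:proof-phases}
\begin{proof}[Proof of Lemma \ref{lem:phases}]
We have $6n^3<w_i\leq9n^3$. Thus $w_J$ equals $0$, lies in $(6n^3,9n^3]$, lies
in $(12n^3,18n^3]$, or exceeds $18n^3$, according as $|J|$ is $0$, $1$, $2$, or
at least $3$. In particular $x\in c^{-1}\Z$.

The $w_i$ are distinct. For $i\neq j$ we have $i+j<2n$, so the integer
\[
w_i+w_j=12n^3+2n(i^2+j^2)+(i+j)
\]
determines $i+j$ and $i^2+j^2$, hence $\{i,j\}$. It follows that if $|K|\leq2$,
then $w_J=w_K$ only for $J=K$.

Expanding the product $r_I$ gives
\[
r_Ix=\sum_{J\subseteq I}\sum_K\frac{b_K}{m}R^{w_J-w_K}.
\]
The terms with $w_J>w_K$ are integers, because $m\mid R$. The terms with
$w_J=w_K$ sum to $m^{-1}\sum_{K\subseteq I}b_K$. Each remaining term lies in
$[0,1/R]$ and has $|J|\leq2$. There are at most $n^2$ subsets with at most two
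elements, so there are at most $n^4$ such terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Lemma \ref{lem:phases} and \eqref{eq:holder} give
\[
Z(x_{s,t})=\sum_I\phi\Bigl(\frac{t+s\nu(I)}m\Bigr)+O(2^nnR^{-1/4}),
\]
and the error is $O(n2^{-4n})$. For each integer $u$,
\[
\frac1m\sum_{t=0}^{m-1}e(-t/m)\phi\Bigl(\frac{t+u}m\Bigr)=\kappa\,e(u/m),
\qquad
\kappa:=\frac1{2L}\sum_{\substack{j\geq1\\ j\equiv\pm1\bmod m}}\frac{a(j)}{j^3}.
\]
By absolute convergence, $\kappa\to1/(2L)\neq0$ as $n\to\infty$. We deduce that
\[
T_s=\kappa\sum_Ie\bigl(s\nu(I)/m\bigr)+O(n2^{-4n}).
\]
Moreover $T_0=2^n\kappa$ exactly, because $r_I\equiv1\pmod m$. The theorem now
follows from \eqref{eq:orthogonality}.
\end{proof}

\subsection{Twisting modulo $\ell$}\label{sec:proof-congruence}
We begin with the effect of removing Euler factors.

\begin{lemma}\label{lem:deplete}
Suppose that \eqref{eq:adapted} holds, and let $x\in c^{-1}\Z$. Then
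\[
\sum_{b\in(\Z/P)^\times}\phi(x+b/P)\equiv(-1)^nZ(x)\pmod\ell .
\]
\end{lemma}
\begin{proof}
Let $p\mid P$. Since $a(p)=0$, the Hecke relation reads $a(pj)=-p^3a(j/p)$,
where $a(j/p)=0$ unless $p\mid j$. Hence, for every real $\xi$,
\[
\sum_{b\bmod p}\phi(\xi+b/p)
=\frac pL\sum_{p\mid j}\frac{a(j)}{j^3}\cos(2\pi j\xi)=-p^{-2}\phi(p^2\xi).
\]
The sum over $b\in(\Z/p)^\times$ is therefore $-\phi(\xi)-p^{-2}\phi(p^2\xi)$.

Write $b/P\equiv\sum b_i/p_i\pmod1$ and apply this identity at each $p_i$ in
turn. Multiplication by $p_i^2$ permutes the units modulo the other primes, so
we obtain
\[
\sum_{b\in(\Z/P)^\times}\phi(x+b/P)=(-1)^n\sum_{d\mid P}d^{-2}\phi(d^2x).
\]
Every term lies in $\Z_{(\ell)}$. For $d=\prod_{i\in I}p_i$, we have
$d\equiv1\pmod\ell$ and $d^2x\equiv r_Ix\pmod1$. The lemma follows.
\end{proof}

The Gauss sum in \eqref{eq:twist} need not be computed, because it cancels in
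ratios. We handle those ratios as follows.

\begin{lemma}\label{lem:trace}
Let $U,V\in\Z[\zeta]$ with $V\not\equiv0\pmod\lambda$. Suppose that all
conjugates of $V$ have absolute value at most $H$. Then they have absolute
value at least $H^{-\ell}$. The rational number $\Tr_{\Q(\zeta)/\Q}(U/V)$ lies
in $\Z_{(\ell)}$, has denominator at most $H^\ell$, and is congruent to $-U/V$
modulo $\lambda$.
\end{lemma}
\begin{proof}
The norm of $V$ is an integer prime to $\ell$, of absolute value between $1$
and $H^{\ell-1}$. Its product with $U/V$ is an algebraic integer. This gives
all but the last assertion. Since $\ell$ is totally ramified in $\Q(\zeta)$,
each of the $\ell-1$ conjugates of $U/V$ is congruent to $U/V$ modulo
$\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:congruence}]
Put
\[
S_\chi(x):=Cc^2P^2\sum_{b\bmod P}\bar\chi(b)\phi(x+b/P).
\]
By \eqref{eq:rational}, this lies in $\Z[\zeta]$. Its conjugates are the
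$S_{\chi^j}(x)$, and by \eqref{eq:holder} they are $O(c^2P^3)$. Since
$\chi(b)\equiv1\pmod\lambda$ for every unit $b$, Lemma \ref{lem:deplete} gives
\[
S_\chi(x)\equiv(-1)^nCc^2P^2Z(x)\pmod\lambda .
\]
As $Z(0)=2^n$, we see that $S_\chi(0)\not\equiv0$ and
$S_\chi(x)/S_\chi(0)\equiv2^{-n}Z(x)$ modulo $\lambda$.

On the other hand, $\phi(\xi)$ is a constant multiple of
$\Phi_g(\xi)+\Phi_g(-\xi)$. Since $\chi$ is even, \eqref{eq:twist} gives
\[
\frac{S_{\chi^j}(x)}{S_{\chi^j}(0)}
=\frac{\Phi_{f_j}(x)+\Phi_{f_j}(-x)}{2\Phi_{f_j}(0)} .
\]
Thus $\rho_\chi(x)=\Tr(S_\chi(x)/S_\chi(0))$, and we conclude by
Lemma \ref{lem:trace}.
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{sec:auxiliary}

\subsection{Numerical integration}
\begin{proof}[Proof of Lemma \ref{lem:integrate}]
By \eqref{eq:deligne}, we have $f(z)\ll(\Im z)^{-3}$ on $\HH$, and
$f(z)\ll e^{-2\pi\Im z}$ for $\Im z\geq1$.

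We first bound $f$ near the cusp $x$. The function
\[
F(w):=(vw)^{-k}f\Bigl(x-\frac1{v^2w}\Bigr)
\]
is a horizontal translate of $f|_k\gamma$, where $\gamma\in\SL_2(\Z)$ sends
$\infty$ to $x$. It therefore has period $N$ and vanishes at $i\infty$. For
$w=u+i$ with $0\leq u\leq N$, the point $x-1/(v^2w)$ has imaginary part at
least $1/(2v^2N^2)$, so $F(w)\ll(vN)^6$. The maximum principle, applied to
$F(w)e(-w/N)$, gives $F(it)\ll(vN)^6e^{-2\pi t/N}$ for $t\geq1$. With
$y=1/(v^2t)$, we obtain
\[
|f(x+iy)|=(vt)^k|F(it)|\ll(vN)^{10}\qquad(0<y\leq v^{-2}).
\]
For $y\geq v^{-2}$, the same bound follows from $f(x+iy)\ll y^{-3}$. Together
with the decay at infinity, this proves the estimate for $\Phi_f(x)$.

It also shows that we may truncate the integral to $2^{-B'}\leq y\leq B'$ for
some $B'\ll B+\log(2vN)$. Cover this range by $O(B')$ consecutive intervals
$[y_0,5y_0/4]$. The integrand is holomorphic in $y$, and is $2^{O(B')}$ within
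distance $y_0/2$ of such an interval. By Cauchy's estimate, its interpolating
polynomial at $J$ equally spaced points of the interval approximates it there
with error $2^{O(B')-J}$.

The integral of this polynomial is a rational linear combination of the $J$
sampled values. The coefficients are $2^{O(J+B')}$ and can be computed in
polynomial time. It suffices to take $J$ to be a large multiple of $B'$, and to
request $O(B')$ bits of each value.
\end{proof}

\subsection{Finding primes}
\begin{proof}[Proof of Lemma \ref{lem:primes}]
Put $q:=3\ell c$ and $X:=2^{\lceil\ell\log q\rceil^3}$. We may assume that $q$
is large. The prime number theorem for progressions \cite[Ch.~20]{Davenport}
states that, for $q\leq\exp(\sqrt{\log X})$ and $(a,q)=1$,
\[
\sum_{\substack{p\leq X\\ p\equiv a\bmod q}}\log p
=\frac X{\varphi(q)}-\frac{\chi_0(a)X^\beta}{\varphi(q)\beta}
+O\bigl(Xe^{-c_1\sqrt{\log X}}\bigr).
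\]
Here $c_1>0$ is absolute. The second term occurs only if the $L$-function of a
real character $\chi_0$ modulo $q$ has an exceptional zero $\beta$.

Since $c$ is a power of two, the conductor $q_0$ of $\chi_0$ divides $24\ell$.
The effective bound $1-\beta\gg q_0^{-1/2}(\log q_0)^{-2}$
\cite[Ch.~14]{Davenport} therefore gives $1-\beta\gg1/\ell$. With our choice of
$X$, the last two terms are $o(X/q)$. A random integer up to $X$ in the class
$a\bmod q$ is thus prime with probability $\gg1/\log X$. We sample such
integers and test them for primality in polynomial time \cite{AKS}.
\end{proof}

\section{Passage to weight two}\label{sec:weight-two}
In this appendix we prove Proposition \ref{prop:weight-two}.

\subsection{Notation}
Let $M:=9\ell$, which is prime to $P$. Let $\mathcal{X}:=X_1(M)$, and let
$\mathfrak{g}$ be its genus. Write $\{r,s\}$ for the class in
$H_1(\mathcal{X},\mathrm{cusps};\Z)$ of a path from $r$ to $s$. By Manin's
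presentation \cite{Manin}, this group is the quotient of the
$\Gamma_1(M)$-coinvariants of $\operatorname{Div}^0\mathbb{P}^1(\Q)$ by a
torsion subgroup of order divisible by no prime other than $2$ and $3$.

The functions $h(tz)$, where $h$ is a newform of weight $2$ and level $M'$ with
$tM'\mid M$, form a basis $h_1,\dots,h_{\mathfrak{g}}$ of $S_2(\Gamma_1(M))$.
The standard modular symbol algorithms \cite{Stein} list these newforms in time
polynomial in $M$. Together with integer linear algebra \cite{KB}, they also
give a basis $\delta_1,\dots,\delta_{2\mathfrak{g}}$ of $H_1(\mathcal{X},\Z)$.
Each $\delta_i$ is written as an integral combination of symbols $\{r,s\}$, of
total bit length $M^{O(1)}$.

\subsection{A symbol modulo $\ell$}
Define
\[
\overline\Psi\{r,s\}:=[\ell r,z^2]-[\ell s,z^2]\bmod\ell .
\]
For $\gamma=\left(\begin{smallmatrix}a&b\\u&v\end{smallmatrix}\right)
\in\Gamma_1(M)$, the matrix
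$\tilde\gamma:=\left(\begin{smallmatrix}a&\ell b\\u/\ell&v\end{smallmatrix}\right)$
lies in $\Gamma_0(9)$. It satisfies $\tilde\gamma(\ell r)=\ell\cdot\gamma r$
and $z^2|\tilde\gamma=(az+\ell b)^2\equiv z^2\pmod\ell$. By
\eqref{eq:equivariance}, the symbol $\overline\Psi$ is $\Gamma_1(M)$-invariant.
Since $\ell\geq5$, it defines a homomorphism
$H_1(\mathcal{X},\mathrm{cusps};\Z)\to\mathbb{F}_\ell$.

If $\ell\nmid v$, then \eqref{eq:rational} gives
$v^2\phi(\ell u/v)\equiv v^2[\ell u/v,z^2]\pmod\ell$. Hence
\begin{equation}\label{eq:symbol}
\overline\Psi\{r,\infty\}=\phi(\ell r)\bmod\ell\qquad(r\in\Z_{(\ell)}).
\end{equation}
Let $\Psi:H_1(\mathcal{X},\Z)\to\Z$ be the lift of $\overline\Psi$ with
$0\leq\Psi(\delta_i)<\ell$. By \S\ref{sec:periods}, these values can be
computed in time $M^{O(1)}$. We extend $\Psi$ linearly to complex coefficients.

\begin{lemma}\label{lem:periods}
There are complex numbers $\alpha_j,\beta_j$ of absolute value at most
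$\exp(M^{O(1)})$ such that, for all $\delta\in H_1(\mathcal{X},\mathbb{C})$,
\[
\Psi(\delta)=\sum_{j=1}^{\mathfrak{g}}
\Bigl(\alpha_j\int_\delta h_j\,dz+\beta_j\int_\delta\overline{h_j\,dz}\Bigr).
\]
With the oracle, they can be computed to $B$ bits in time polynomial in $M$ and
$B$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the square matrix of integrals of the forms $h_j\,dz$ and
$\overline{h_j\,dz}$ over the $\delta_i$. For $h_j(z)=h(tz)$ and $r\in\Q$, we
have $\int_r^{i\infty}h_j\,dz=(i/t)\Phi_h(tr)$. By Lemma \ref{lem:integrate},
the entries of $\Pi$ are bounded by $\exp(M^{O(1)})$ and can be approximated in
polynomial time. By Cramer's rule, it suffices to show that
$|\det\Pi|\geq\exp(-M^{O(1)})$.

The intersection pairing is unimodular, so Riemann's bilinear relations give
\[
|\det\Pi|=2^{\mathfrak{g}}\det\bigl(\langle h_j,h_{j'}\rangle\bigr),\qquad
\langle h,h'\rangle:=\int_{\Gamma_1(M)\backslash\HH}h\overline{h'}\,dx\,dy .
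\]
By the valence formula, a form in $S_2(\Gamma_1(M))$ is determined by its first
$M^2$ coefficients. We may thus choose distinct indices
$n_1,\dots,n_{\mathfrak{g}}\leq M^2$ with $D:=\det(a_{h_j}(n_i))\neq0$. This
determinant is an algebraic integer. Galois conjugation permutes the $h_j$, so
$D^2\in\Z$ and $|D|\geq1$.

The region $0\leq x<1$, $y>1$ embeds in $\Gamma_1(M)\backslash\HH$. Hence every
$h\in S_2(\Gamma_1(M))$ satisfies
\[
\langle h,h\rangle\geq\sum_{i=1}^{\mathfrak{g}}|a_h(n_i)|^2
\frac{e^{-4\pi n_i}}{4\pi n_i}.
\]
Comparing the determinants of these two positive definite Hermitian forms, we
obtain
\[
\det\bigl(\langle h_j,h_{j'}\rangle\bigr)
\geq|D|^2\prod_i\frac{e^{-4\pi n_i}}{4\pi n_i}\geq\exp(-M^{O(1)}).\qedhere
\]
\end{proof}

\subsection{Twisted cycles}
For $\xi\in c^{-1}\Z/\Z$, put
\[
\delta_\chi(\xi):=\sum_{b\in(\Z/P)^\times}\bar\chi(b)\{\xi+b/P,\infty\}.
\]
We claim that $\delta_\chi(\xi)$ lies in $H_1(\mathcal{X},\Z[\zeta])$. Write
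$\xi=u/v$ in lowest terms, and choose each representative $b$ to be divisible
by $M$. The fractions $\xi+b/P=(uP+bv)/(vP)$ are in lowest terms. They have the
same denominator, and their numerators are congruent modulo $M$. They therefore
define the same cusp of $\mathcal{X}$. Since $\sum\bar\chi(b)=0$, the boundary
of $\delta_\chi(\xi)$ vanishes, which proves the claim.

For $h_j(z)=h(tz)$, equation \eqref{eq:twist} gives
\begin{equation}\label{eq:cycle-periods}
\begin{aligned}
\int_{\delta_\chi(\xi)}h_j\,dz
&=\tau(\bar\chi)\chi(t)\frac it\,\Phi_{h\otimes\chi}(t\xi),\\
\int_{\delta_\chi(\xi)}\overline{h_j\,dz}
&=-\tau(\bar\chi)\chi(t)\frac it\,\overline{\Phi_{h\otimes\bar\chi}(t\xi)}.
\end{aligned}
\end{equation}
The second identity is the complex conjugate of the first one for $\bar\chi$.
Here we use $\overline{\tau(\chi)}=\tau(\bar\chi)$, which holds because $\chi$
is even.

\begin{proof}[Proof of Proposition \ref{prop:weight-two}]
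Since $\ell$ is odd, there is a unique $\xi\in c^{-1}\Z/\Z$ with $\ell\xi=x$.
Put $U:=\Psi(\delta_\chi(\xi))$ and $V:=\Psi(\delta_\chi(0))$. These lie in
$\Z[\zeta]$. By \eqref{eq:symbol} and Lemma \ref{lem:deplete},
\[
U\equiv\sum_{b\in(\Z/P)^\times}\phi(x+\ell b/P)\equiv(-1)^nZ(x),
\qquad V\equiv(-2)^n\pmod\lambda .
\]
The conjugates $U_j,V_j$ of $U,V$ are obtained by replacing $\chi$ with
$\chi^j$.

By Lemma \ref{lem:periods}, equation \eqref{eq:cycle-periods} and
Lemma \ref{lem:integrate}, these conjugates are bounded by some
$H\leq\exp(M^{O(1)})(cP)^{O(1)}$. The same results allow us to approximate
$U_j/\tau(\bar\chi^j)$ and $V_j/\tau(\bar\chi^j)$ in polynomial time. By
Lemma \ref{lem:trace}, the latter number has absolute value at least
$H^{-\ell}P^{-1/2}$.

We can therefore approximate $\Tr(U/V)=\sum_jU_j/V_j$ to polynomially many
bits. By Lemma \ref{lem:trace}, this rational number has denominator at most
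$H^\ell$, so continued fractions recover it exactly. It is congruent to
$-2^{-n}Z(x)$ modulo $\ell$.
\end{proof}

\end{document}
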